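# A short proof of Archimedes' principle for ideal gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Małecki proved that a ball in an ideal gas, in microcanonical equilibrium under gravity, asymptotically floats at the height where it displaces its own mass, and that the gas obeys the barometric formula. Their proof uses a uniform local central limit theorem and sharp estimates of phase-space volume. We give a short proof whose tools are one integration by parts, Chebyshev's inequality and the bound $te^{1-t}\le 1$. Uniqueness of the solution of the equilibrium equations follows from the limit theorem and needs no separate calculation. The same proof covers a ball that sinks and gives errors of order $n^{-1/2}$.

## 1. The model and the results

### The model

Fix an integer $d\ge2$ and positive numbers $R,M,m,g,E$ with $E>MgR$. The container is $D=D_b\times[0,\infty)$, where $D_b\subset\mathbb R^{d-1}$ is a bounded Borel set whose interior contains a closed ball of radius $R$. We write $h(z)$ for the height (last coordinate) of $z\in D$, $|\cdot|$ for Lebesgue measure, and $\mu(f)=\int f\,\mathrm d\mu$. Let $B_{x,y}\subset\mathbb R^d$ be the open ball with centre $(x,y)$ and radius $R$, and let $D_b'=\{x:B_{x,R}\subset D\}$.

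The system consists of a ball of mass $M$ with centre $(X,Y)\in D_b'\times[R,\infty)$, and $n$ point particles of mass $m/n$ at positions $Z_1,\dots,Z_n\in D\setminus B_{X,Y}$. The total energy is $E$. The empirical measure of the gas and the total kinetic energy are
$$
Q_n=\frac1n\sum_{i=1}^n\delta_{Z_i},\qquad K=E-MgY-mg\,Q_n(h).
$$
Under the microcanonical law $P_n$ of [1, (2.7)], the positions have density proportional to
$$
K_+^{(n+1)d/2-1},\qquad K_+=\max(K,0), \tag{1}
$$
on the set of allowed configurations. Given the positions, the velocities, each multiplied by the square root of the corresponding mass, form a uniform point on the sphere of radius $\sqrt{2K}$ in $\mathbb R^{(n+1)d}$. We write $P_n^x$ for the law of $(Y,Z_1,\dots,Z_n)$ given $X=x$. It is obtained by fixing $x$ in (1) and normalizing.

For $\lambda>0$, $x\in D_b'$ and $y\ge R$, define probability measures on $D$ by
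$$
\pi_\lambda(\mathrm dz)=\frac{\lambda e^{-\lambda h(z)}}{|D_b|}\,\mathrm dz,\qquad \nu_{x,y,\lambda}=\pi_\lambda(\,\cdot\mid D\setminus B_{x,y}),
$$
and put
$$
p_\lambda(y)=\pi_\lambda(B_{x,y}),\qquad b_\lambda(y)=\frac{p_\lambda(y)}{1-p_\lambda(y)},\qquad 
\mathcal E(y,\lambda)=\frac{dmg}{2\lambda}+mg\,\nu_{x,y,\lambda}(h)+Mgy .
$$
These three quantities do not depend on $x$. The mass of gas displaced by the ball is $m\,b_\lambda(y)$. The equilibrium equations [1, (2.8) and (2.9)] are
$$
M=m\,b_\lambda(y), \tag{2}
$$
$$
\mathcal E(y,\lambda)=E. \tag{3}
$$

### The known result

**Theorem A** (Burdzy and Małecki [1, Theorems 2.3 and 2.4]). *There is a unique $\lambda_*>0$ with $\mathcal E(R,\lambda_*)=E$. Suppose that*
$$
M<m\,b_{\lambda_*}(R). \tag{4}
$$
*Then (2)–(3) have a unique solution $(y_A,\lambda_A)\in[R,\infty)\times(0,\infty)$, and $R<y_A<E/(Mg)$. Moreover:*

*(i) $P_n(|Y-y_A|>\varepsilon)\to0$ for every $\varepsilon>0$.*

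*(ii) $X$ is uniform on $D_b'$. Given $X=x$, the measure $Q_n$ converges weakly to $\nu_{x,y_A,\lambda_A}$, in probability.*

The proof in [1] is the only one I know of. It combines a uniform local central limit theorem with two-sided moment bounds to estimate the volume of phase space up to constant factors (Lemmas 3.1 and 5.1, Proposition 5.4). It proves uniqueness for (2)–(3) by differentiating implicitly defined functions (Lemmas 5.2 and 5.3, and the proof of Theorem 2.3). Two nested Laplace estimates then give (i) (Proposition 6.1), and a second use of the local limit theorem gives (ii) (Lemmas 6.2 and 6.3).

### What is new

The main contribution is a proof of all of Theorem A that needs none of these steps and uses no result from [1]. It proves a stronger statement at no extra cost.

Call $(y,\lambda)\in[R,\infty)\times(0,\infty)$ *balanced* if (3) holds and either

- (2) holds, or
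- $y=R$ and $M>m\,b_\lambda(R)$, so that the floor carries the excess weight.

For random variables under a given sequence of laws, write $\xi_n\simeq\eta_n$ if $\sqrt n(\xi_n-\eta_n)$ is bounded in probability, that is,
$$
\lim_{t\to\infty}\limsup_{n\to\infty}\ \mathrm{Prob}\big(|\xi_n-\eta_n|>t/\sqrt n\big)=0 .
$$
This relation is transitive and is preserved by sums and by Lipschitz maps. It implies $\xi_n-\eta_n\to0$ in probability.

**Theorem B.** *There is exactly one balanced pair $(y_0,\lambda_0)$. For every $x\in D_b'$ and every bounded Borel function $f$ on $D$, we have under $P_n^x$*
$$
Y\simeq y_0,\qquad Q_n(f)\simeq\nu_{x,y_0,\lambda_0}(f),\qquad K\simeq\frac{dmg}{2\lambda_0}. \tag{5}
$$

Compared with [1], this drops the floating condition (4) and gives a rate. It also drops the smoothness and inner ball conditions imposed there on $\partial D_b$.

Both theorems are statements about the law $P_n$. The separate question of invariance and uniqueness of $P_n$ for the dynamics [1, Theorem 2.1] plays no role in them and is not treated here.

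### Method and credit

We fix one balanced pair and work with the canonical (Gibbs) law at that single temperature. Under this law the particles are independent given the ball, and (5) is easy. We then show that the law of the positions under $P_n^x$ is at most a constant times the canonical law.

Comparing the two ensembles is an idea that goes back to Gibbs. Touchette [4] gives a general large-deviation account of how typical values transfer through a Radon–Nikodym derivative. Our comparison is in the spirit of Diaconis and Freedman [2], who compare part of a sample conditioned on its sum with an independent sample. Here the omitted part consists of the velocities, and integrating them out leaves the explicit factor (1), so no local limit theorem is needed. The integration by parts in Lemma 2 is the one behind the classical equipartition theorem. Buoyancy on a small fixed probe in the canonical ensemble is discussed in [3]. None of these works is used in the proof.

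## 2. Proof of Theorem B

Replacing $M,E,K$ by $M/m,\ E/(mg),\ K/(mg)$, we may assume that $m=g=1$. Put $a=d/2\ge1$.

Every horizontal section of $B_{x,y}$ has area at most $\sigma|D_b|$, for a constant $\sigma<1$, because a closed ball of radius $R$ fits in the interior of $D_b$. This and a vertical translation give
$$
0<p_\lambda(y)=p_\lambda(R)\,e^{-\lambda(y-R)}\le\sigma,\qquad \nu_{x,y,\lambda}\le\frac{\pi_\lambda}{1-\sigma}. \tag{6}
$$
Since $\pi_\lambda(h)=1/\lambda$, it follows that
$$
\frac a\lambda\ \le\ \mathcal E(y,\lambda)-My\ \le\ \frac{a+(1-\sigma)^{-1}}{\lambda}. \tag{7}
$$
Both $p_\lambda(y)$ and $\mathcal E(y,\lambda)$ are continuous in $(y,\lambda)$, by dominated convergence.

**Lemma 1.** *A balanced pair exists.*

*Proof.* Equation (2) says that $p_\lambda(y)=\theta$, where $\theta=M/(1+M)$. Put
$$
y(\lambda)=R+\frac1\lambda\max\Big(\log\frac{p_\lambda(R)}\theta,\ 0\Big).
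$$
If $p_\lambda(R)\ge\theta$, then $(y(\lambda),\lambda)$ satisfies (2), by (6). Otherwise $y(\lambda)=R$ and $M>b_\lambda(R)$. So it suffices to solve $\mathcal E(y(\lambda),\lambda)=E$.

We have $0\le y(\lambda)-R\le\lambda^{-1}\log(1/\theta)$. By (7), the continuous function $\mathcal E(y(\lambda),\lambda)$ therefore tends to $\infty$ as $\lambda\to0$, and to $MR<E$ as $\lambda\to\infty$. Hence it takes the value $E$. ∎

Now fix **any** balanced pair $(y_0,\lambda)$ and any $x\in D_b'$. Abbreviate $\pi=\pi_\lambda$, $p=p_\lambda$, $b=b_\lambda$ and $\nu_y=\nu_{x,y,\lambda}$. Let $G_n$ be the canonical law of $(Y,Z_1,\dots,Z_n)$. Its density on the set $\{y\ge R,\ z_1,\dots,z_n\in D\setminus B_{x,y}\}$ is proportional to
$$
e^{-n\lambda My}\prod_{i=1}^n e^{-\lambda h(z_i)}=e^{n\lambda(K-E)}. \tag{8}
$$
Here $K=E-MY-Q_n(h)$ is the same function of the positions as before, but it may now be negative.

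**Lemma 2.** *Under $G_n$ we have $Y\simeq y_0$, $K\simeq a/\lambda$, and $Q_n(f)\simeq\nu_{y_0}(f)$ for every bounded Borel $f$.*

*Proof.* By (8), given $Y=y$ the particles are independent with law $\nu_y$, and $Y$ has density
$$
F(y)=\text{const}\cdot e^{-n\lambda My}\,(1-p(y))^n,\qquad y\ge R .
$$

*The ball.* By (6), $p'=-\lambda p$. Hence
$$
F'=n\lambda\,(b-M)\,F .
$$
Thus the logarithmic derivative of the density is proportional to buoyancy minus weight. Write $\langle\cdot\rangle$ for expectation under $G_n$. Since $F$ decays exponentially,
$$
1-n\lambda\,\big\langle (Y-y_0)(M-b(Y))\big\rangle=\int_R^\infty\big((y-y_0)F(y)\big)'\,\mathrm dy=(y_0-R)F(R)\ge0. \tag{9}
$$
The pair is balanced, so $(y-y_0)(M-b(y_0))\ge0$ for all $y\ge R$. Also $b'=-\lambda p/(1-p)^2$ is negative, and is at most $-c$ on $[R,y_0+1]$, where $c=\lambda p(y_0+1)>0$. Therefore
$$
(y-y_0)(M-b(y))\ \ge\ (y-y_0)(b(y_0)-b(y))\ \ge\ c\min\big((y-y_0)^2,1\big).
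$$
By (9), $\langle\min((Y-y_0)^2,1)\rangle\le1/(c\lambda n)$. Markov's inequality gives $Y\simeq y_0$.

*The gas.* Let $f$ be either a bounded Borel function or $h$. By conditional independence and (6),
$$
\big\langle (Q_n(f)-\nu_Y(f))^2\big\rangle\le\frac{\langle\nu_Y(f^2)\rangle}{n}\le\frac{\pi(f^2)}{(1-\sigma)\,n}.
$$
So $Q_n(f)\simeq\nu_Y(f)$, by Chebyshev's inequality.

The function $fe^{-\lambda h}$ is bounded, and $|B_{x,y}\,\triangle\, B_{x,y'}|\le2|D_b|\,|y-y'|$, as one sees on each vertical line. Hence in
$$
\nu_y(f)=\frac{\pi(f\,\mathbf 1_{D\setminus B_{x,y}})}{1-p(y)}
$$
the numerator and denominator are bounded Lipschitz functions of $y$. The denominator is at least $1-\sigma$, so $y\mapsto\nu_y(f)$ is Lipschitz. Thus $Q_n(f)\simeq\nu_Y(f)\simeq\nu_{y_0}(f)$.

*The kinetic energy.* Taking $f=h$ and using (3),
$$
K=E-MY-Q_n(h)\simeq E-My_0-\nu_{y_0}(h)=a/\lambda .\qquad∎
$$

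**Lemma 3.** *There is a constant $C<\infty$ such that $P_n^x\le C\,G_n$ for all large $n$.*

*Proof.* Put $T=\lambda K/a$. By (1) and (8), the density of $P_n^x$ with respect to $G_n$ is proportional to $K_+^{an+a-1}e^{-n\lambda K}$. That is,
$$
\frac{\mathrm dP_n^x}{\mathrm dG_n}=\frac{W}{\langle W\rangle},\qquad 
W=\begin{cases}T^{a-1}\big(Te^{1-T}\big)^{an},&T>0,\\ 0,&T\le0.\end{cases}
$$
Since $Te^{1-T}\le1$, $K\le E$ and $a\ge1$, we have $W\le(\lambda E/a)^{a-1}$. It remains to bound $\langle W\rangle$ from below.

By Lemma 2, $T\simeq1$ under $G_n$. So there is a $t>0$ such that, for all large $n$, the event $\{|T-1|\le t/\sqrt n\}$ has $G_n$-probability at least $1/2$. If also $n\ge4t^2$, then $T\ge1/2$ on this event, and the inequality $\log T\ge1-1/T$ gives
$$
\log\big(Te^{1-T}\big)\ge-\frac{(T-1)^2}{T}\ge-\frac{2t^2}{n}.
$$
So $W\ge2^{1-a}e^{-2at^2}$ on this event, and $\langle W\rangle\ge2^{-a}e^{-2at^2}$. ∎

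*Proof of Theorem B.* By Lemma 3, the three relations of Lemma 2 also hold under $P_n^x$. So (5) holds for **every** balanced pair $(y_0,\lambda)$, and Lemma 1 provides one such pair.

In particular, $y_0$ and $a/\lambda$ are the limits in probability of $Y$ and $K$ under $P_n^x$. The laws $P_n^x$ do not depend on which balanced pair was chosen, and limits in probability are unique. Hence there is only one balanced pair. ∎

## 3. Proof of Theorem A

We keep the normalization $m=g=1$.

*The number $\lambda_*$.* By (7) and continuity, $\lambda\mapsto\mathcal E(R,\lambda)$ takes the value $E>MR$. It does so only once, because differentiation under the integral sign gives
$$
\partial_\lambda\mathcal E(R,\lambda)=-a/\lambda^2-\operatorname{Var}_{\nu_{x,R,\lambda}}(h)<0 .
$$

*The solution of (2)–(3).* Assume (4), and let $(y_0,\lambda_0)$ be the balanced pair. If $y_0=R$, then $\lambda_0=\lambda_*$ and $M\ge b_{\lambda_*}(R)$, contrary to (4). So $y_0>R$, and the pair solves (2)–(3). Every solution of (2)–(3) is balanced, so this is the only solution: $(y_A,\lambda_A)=(y_0,\lambda_0)$. By (3) and (7), $y_A<E/M$.

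*The law of $X$.* The area $S(y,r)$ of the section of $D\setminus B_{x,y}$ at height $r$ does not depend on $x\in D_b'$. Integrate the horizontal coordinates of the particles out of (1). The resulting density of $(X,Y,h(Z_1),\dots,h(Z_n))$ at $(x,y,r_1,\dots,r_n)$ is proportional to
$$
K_+^{an+a-1}\prod_{i=1}^nS(y,r_i),
$$
which does not involve $x$. Hence $X$ is uniform on $D_b'$, and $(Y,K)$ has the same law under $P_n$ as under each $P_n^x$.

*The limits.* Statement (i) now follows from $Y\simeq y_0$ in (5). For (ii), let $\nu=\nu_{x,y_A,\lambda_A}$. Every weak neighbourhood $U$ of $\nu$ contains a set of the form
$$
\{\mu:|\mu(f_j)-\nu(f_j)|<\varepsilon,\ 1\le j\le k\}
$$
with $f_1,\dots,f_k$ bounded and continuous. By (5) and a union bound, $P_n^x(Q_n\notin U)\to0$. ∎

## 4. Two consequences

We return to the original units.

**Condition (4) is necessary for floating.** If (4) fails, then $(R,\lambda_*)$ is balanced. By Theorem B, $Y\to R$ in probability, and given $X=x$ the empirical measure converges weakly to $\nu_{x,R,\lambda_*}$ in probability. So the limiting height of the centre exceeds $R$ if and only if (4) holds.

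**Temperature.** Let $V_j$ be the velocity of the $j$th particle. By the symmetry of the uniform law on the sphere, each of the $n+1$ bodies has mean kinetic energy $K/(n+1)$ given the positions. Since $0\le K\le E$ under $P_n$, relation (5) gives
$$
\int\tfrac12m\|V_j\|^2\,\mathrm dP_n=\frac n{n+1}\int K\,\mathrm dP_n\ \longrightarrow\ \frac{dmg}{2\lambda_0}.
$$
This recovers [1, Proposition 7.1] and extends it to the case where (4) fails.
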